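\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\OO{{\mathcal O}}
\def\pf{{\bf Proof. }}
\def\ord{\operatorname{ord}}
\def\tr{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\title{On conjugacy classes and their sheets at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the closure of an arbitrary conjugacy class $\OO$ of an adjoint semisimple group $G$ in the wonderful compactification of $G$. In any characteristic, each irreducible component of its intersection with a $G\times G$-orbit contains a dense $G$-orbit. This orbit is reached from $\OO$ by conjugating with a cocharacter, and it can be read off from the Bruhat decomposition. Over ${\mathbb C}$ the normalized closure is of Fano type, with log canonical class $-\rho$; in particular it has rational singularities. In good characteristic the intersection with the closed $G\times G$-orbit, and the cone of Cartan types of loops in $\OO$, are constant along sheets. The boundary as a whole is not.
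\end{abstract}

\section{Introduction}

Much can be learnt about an orbit in an affine variety from the way it goes to infinity. For adjoint orbits in a complex semisimple Lie algebra this is classical. Borho and Kraft \cite{BK} proved that the asymptotic cone of an adjoint orbit is the closure of a nilpotent orbit of the same dimension, namely the only one in any sheet through the given orbit. Here a sheet is an irreducible component of the union of the orbits of a fixed dimension. Thus the boundary of an adjoint orbit in projective space has a dense orbit, and it does not move along a sheet.

The sheets of conjugacy classes in a reductive group $G$ were classified by Carnovale and Esposito \cite{CE}. They found that a sheet need not contain a unipotent class, so nothing inside $G$ plays the part of the nilpotent orbit. For $G$ adjoint, a natural place to look for a substitute is the boundary of the wonderful compactification $X$. The difficulty is that the orbits of $G$ on $X\setminus G$, classified by Lusztig \cite{L1}, come in continuous families.

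Closures in $X$ have been understood for special classes; see the survey \cite{Sp}. Classes of involutions belong to the theory of complete symmetric varieties \cite{DP}. He \cite{He1} determined the boundary of the regular unipotent class, as conjectured by Lusztig. He and Thomsen \cite{HT} showed that all regular classes have this same boundary. Thomsen \cite{Th} proved that closures of regular classes in equivariant embeddings of a simply connected group are normal and Cohen--Macaulay. As far as we know, there has been no description of the boundary, or of the singularities along it, for a general class.

This paper treats all conjugacy classes. The main result says that every irreducible component of the intersection of $\overline\OO$ with a $G\times G$-orbit has a dense $G$-orbit, whose points are limits $\lim_{t\to0}\mu(t)g\mu(t)^{-1}$ with $g\in\OO$ and $\mu$ a cocharacter (Theorem \ref{main}). In particular the boundary of $\OO$ is a finite union of closures of orbits of dimension $\dim\OO-1$. The proof has no case analysis and works in every characteristic and for every smooth projective toroidal compactification.

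Limits of this kind are computed by the Bruhat decomposition. We obtain in this way the cone spanned by the Cartan types of the $k((t))$-points of $\OO$ (Corollary \ref{cartan}); for regular semisimple elements, Cartan types of conjugates were studied in \cite{KV}. We also determine the intersection of $\overline\OO$ with the closed $G\times G$-orbit (Corollary \ref{closed}). As a consequence, Lusztig's map \cite{L2} from elliptic classes in the Weyl group to unipotent classes can be defined by closure relations in $X$ (Corollary \ref{phi}).

The dense orbits give access to the singularities. Over ${\mathbb C}$ we show that the normalization of $\overline\OO$, with its reduced boundary, is a log canonical pair whose log canonical class is $-\rho$, for every $\OO$. Hence it is of Fano type, it has rational singularities, and nef line bundles on it have no higher cohomology (Theorem \ref{fano}).

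We then return to sheets (Theorem \ref{sheets}). The intersection with the closed orbit and the cone of Cartan types are constant along a sheet. This is the group counterpart of the theorem of Borho and Kraft. Moreover, the functions on a class with prescribed growth at infinity form a $G$-module which is constant wherever induction is birational. For the full ring of functions, statements of this type are in \cite{BK,Lo,AC}. There is also a phenomenon with no counterpart in the Lie algebra: some components of the boundary remember eigenvalues, and move along the sheet (Example \ref{moduli}).

Our use of slices with a torus action is modelled on the slices of Slodowy and Sevostyanov \cite{Se}; Steinberg's slice is studied in connection with $X$ in \cite{Ba}. Reading discrepancies from $p$-adic volumes is a standard technique, see \cite{CLT}. Two limitations should be stated. The boundary is expressed through intersections with Bruhat cells, and we do not give a closed combinatorial list of its components. The results on singularities are proved only in characteristic zero.

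\section{Notation}

Throughout, $k$ is an algebraically closed field and $G$ is a semisimple group of adjoint type over $k$. Its characteristic is arbitrary in Sections 3 and 4. We fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, with simple roots $\alpha_1,\ldots,\alpha_n$, Weyl group $W$, length function $\ell$ and half sum of positive roots $\rho$. A representative of $w\in W$ is written $\dot w$. The space $E=X_*(T)\otimes{\mathbb Q}$ carries a $W$-invariant scalar product. Its closed dominant chamber is $C$, and $\lambda^+$ is the dominant conjugate of $\lambda$. The relative interior of a cone $\sigma$ is $\sigma^\circ$.

For a cocharacter $\mu$, the parabolic subgroup of those $g$ for which $\lim_{t\to0}\mu(t)g\mu(t)^{-1}$ exists is $P_\mu=L_\mu U_\mu$. Let $K=G(k[[t]])$. An element of $G(k((t)))$ lies in $K\lambda(t)^{-1}K$ for a unique dominant $\lambda$, its \emph{Cartan type}.

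A dot denotes the action by conjugation, on $G$ and on its compactifications. The stabilizer of $y$ in a subgroup $H$ is $H^y$. A bar over a conjugacy class always denotes the closure in the compactification under consideration. Limits are taken for $t\to0$ unless otherwise indicated.

\section{Compactifications and slices}

By a compactification of $G$ we mean a smooth projective toroidal $G\times G$-equivariant compactification $X$. We first recall two known results.

\begin{remark}\label{local}{\rm (Local structure, \cite[\S\S 6.1, 6.2]{BrK}) Compactifications correspond to smooth projective subdivisions of $C$. Each rational ray in $C$ belongs to arbitrarily fine such subdivisions. The trivial subdivision gives the wonderful compactification, which is dominated by all the others.

For $\lambda\in X_*(T)$ put $h_\lambda=\lim\lambda(t)^{-1}\in X$. If $\sigma$ is a cone of the subdivision and $\lambda\in\sigma^\circ$, then $h_\sigma=h_\lambda$ and $L_\sigma=L_\lambda$ depend only on $\sigma$, and they commute. The stabilizer $T_\sigma$ of $h_\sigma$ under multiplication by $T$ is the torus generated by the cocharacters in $\sigma$. The $G\times G$-orbits are the sets $Z_\sigma=Gh_\sigma G$. An element of $G(k((t)))$ has its limit in $Z_\sigma$ if and only if its Cartan type lies in $\sigma^\circ$.

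There is an affine toric variety $\overline T_\sigma\cong{\mathbb A}^m\times{\mathbb G}_m^{n-m}$ in $X$, containing $T$ and $h_\sigma$, such that multiplication identifies $U^-\times\overline T_\sigma\times U$ with an open subset $X_\sigma$ of $X$. The coordinates $z_1,\ldots,z_m$ of ${\mathbb A}^m$ are characters of $T$, and their common zero set in $X_\sigma$ is $Z_\sigma\cap X_\sigma$. For $\lambda\in\sigma^\circ$, each $z_i(\lambda(t)^{-1})$ is a positive power of $t$.}
\end{remark}

\begin{remark}\label{pieces}{\rm (Lusztig's normal form, \cite[\S 12]{L1}, see also \cite{He2,LY}) In the wonderful compactification, every $G$-orbit in $Z_\sigma$ contains a point $l\dot w h_\sigma$, where $w\in W$ normalizes a Levi subgroup $H$ with $T\subset H\subset L_\sigma$, and $l\in H$.}
\end{remark}

\begin{lemma}\label{normal}
In any compactification, every $G$-orbit in $Z_\sigma$ contains a point $xh_\sigma$ with the following properties: $x$ normalizes a Levi subgroup $H$ with $T\subset H\subset L_\sigma$, and $T$ contains a maximal torus $S$ of $H^x$.
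\end{lemma}
\pf Consider the map from $Z_\sigma$ to the corresponding orbit in the wonderful compactification. By Remark \ref{local}, its fibre through $h_\sigma$ is $Z(L_\sigma)h_\sigma$. Since $Z(L_\sigma)\subset H$, Remark \ref{pieces} gives the first property. The second is obtained by conjugating by an element of $H$, which commutes with $h_\sigma$.\hfill$\Box$

\begin{lemma}\label{limit}
Let $\mu\in X_*(T)$ and $v\in W$. If $g\in P_\mu\dot vP_\mu$, then $\mu(t)\cdot g$ has Cartan type $(\mu-v^{-1}\mu)^+$, and $g$ is $L_\mu$-conjugate to an element of $U_\mu l\dot vU_\mu$ for some $l\in L_\mu$. If $g\in U_\mu l\dot vU_\mu$, then
$$\lim\mu(t)\cdot g=l\dot v\,h_{\mu-v^{-1}\mu}.$$
\end{lemma}
\pf For $g=p\dot vp'$ we have
$$\mu(t)\cdot g=(\mu(t)\cdot p)\,\dot v\,(\mu-v^{-1}\mu)(t)^{-1}\,(\mu(t)\cdot p').$$
The outer factors lie in $K$ and tend to the Levi components of $p$ and $p'$. Conjugating $g$ by the Levi component of $p'$ brings it to the stated form.\hfill$\Box$

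\begin{lemma}\label{slice}
Let ${\mathcal X}$ be a smooth irreducible $G$-variety, let $p\in{\mathcal X}$ and $d=\dim G\cdot p$. Let $\Sigma\subset{\mathcal X}$ be locally closed, with all components of codimension at most $d$, and assume that $p$ is an isolated point of $\Sigma\cap G\cdot p$. Then $p$ has an open neighbourhood $\Sigma^\circ$ in $\Sigma$, stable under the normalizer of $\Sigma$ in $G$, such that:
\begin{enumerate}
\item[(1)] If $V\subset{\mathcal X}$ is closed, irreducible and $G$-stable, and $R$ is a component of $V\cap\Sigma^\circ$, then $G\cdot R$ is dense in $V$ and $\dim R=\dim V-d$.
\item[(2)] If $q\in\Sigma^\circ$ and $\dim G\cdot q=d$, then $q$ is isolated in $\Sigma\cap G\cdot q$.
\end{enumerate}
\end{lemma}
\pf At a point $(g,q)$, the fibre of the action map $G\times\Sigma\to{\mathcal X}$ has dimension $\dim G^q+\dim_q(\Sigma\cap G\cdot q)$. Let $\Sigma^\circ$ be the open set of those $q$ for which this number is at most $\dim G-d$. It contains $p$, it is stable under the normalizer, and it satisfies (2).

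Every component of $G\times\Sigma^\circ$ has dimension at least $\dim{\mathcal X}+\dim G-d$. So $G\times\Sigma^\circ\to{\mathcal X}$ is equidimensional of relative dimension $\dim G-d$. As ${\mathcal X}$ is normal, this map is universally open by Chevalley's criterion \cite[14.4.4]{EGA}. Hence $G\times(V\cap\Sigma^\circ)\to V$ is open, with fibres of pure dimension $\dim G-d$. This gives (1).\hfill$\Box$

\bigskip

We say that a function $f$ has weight $j$ for a cocharacter $\mu$ if $f(\mu(t)\cdot q)=t^jf(q)$.

\begin{lemma}\label{torus}
Let a torus $T'$ act on an irreducible affine variety $R$. Let $z_1,\ldots,z_m$ be semi-invariant functions with a common zero $p$, and assume that all their common zeros are fixed by $T'$.
\begin{enumerate}
\item[(1)] A subtorus $S\subset T'$ which fixes every $z_i$ acts trivially on $R$.
\item[(2)] If every $z_i$ has positive weight for $\mu\in X_*(T')$, then $\lim\mu(t)\cdot q$ exists for all $q\in R$, and it is a common zero of the $z_i$.
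\end{enumerate}
\end{lemma}
\pf (1) The $z_i$ vanish on the fibre of $R\to R/\!/S$ through $p$, so this fibre consists of fixed points. It contains only one closed orbit, hence it equals $\{p\}$. By semicontinuity the general fibre is finite. So the general $S$-orbit is a point.

(2) It suffices to show that $k[R]$ has no nonzero element of negative weight. Suppose it has. Then the projective morphism
$$\operatorname{Proj}\Big(\bigoplus_{j\le0}k[R]_j\Big)\longrightarrow R/\!/\mu({\mathbb G}_m)$$
is dominant, because $k[R]$ is a domain, and therefore surjective. So there is a point $q$ with the same image as $p$ in the quotient, at which some function of negative weight does not vanish. The point $q$ is not fixed, and $p$ lies in the closure of its orbit. Necessarily $\mu(t)\cdot q\to p$ as $t\to\infty$. This forces $z_i(q)=0$ for all $i$, so $q$ is fixed, a contradiction.\hfill$\Box$

\section{The boundary of a conjugacy class}

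In view of the application to sheets, we work with families. Let $\Theta$ be a smooth irreducible affine variety with trivial $G$-action. Let $V\subset X\times\Theta$ be closed, irreducible and $G$-stable, and assume that $V^\circ=V\cap(G\times\Theta)$ is not empty. We call $V$ \emph{bounded} if the restriction to $V^\circ$ of each function in $k[G]^G$ comes from $k[\Theta]$. The closure of a conjugacy class is bounded, with $\Theta$ a point.

Fix a cone $\sigma\ne0$ and an irreducible component $Y$ of $V\cap(Z_\sigma\times\Theta)$. Let $Y^\circ$ be the open set of points of $Y$ which lie on no other component and whose orbit has the largest dimension occurring in $Y$. Let $p=(xh_\sigma,\theta)\in Y^\circ$, with $x$, $H$, $S$ as in Lemma \ref{normal}. Put $L=C_G(S)$ and $A=Z(H)^\circ$, so that $x\in L$ and $T_\sigma\subset A$. Conjugation by $x$ acts on $A$ as an element $w$ of $W$. We set
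$${\mathcal M}=\{\mu\in X_*(A)~|~\mu-w^{-1}\mu\in\sigma^\circ\}.$$

\begin{proposition}\label{key}
Assume that $V$ is bounded. Then ${\mathcal M}\neq\emptyset$, and there is an irreducible locally closed subvariety $R\subset V$ containing $p$, of dimension $\dim V-\dim G\cdot p$, with the following properties.
\begin{enumerate}
\item[(1)] $G\cdot R$ is dense in $V$, and $R\cap V^\circ\subset L\times\Theta$.
\item[(2)] For $\mu\in{\mathcal M}$ and $q\in R$, the limit of $\mu(t)\cdot q$ exists and lies in $Y^\circ$. If $G\cdot p$ is dense in $Y$, this limit is $p$.
\item[(3)] Let $V=\overline\OO$ for a conjugacy class $\OO$, and let $s\in T$ be conjugate to the semisimple part of an element of $\OO$. Then there are $c\in T_\sigma$ and $s'\in W\cdot s$ such that $\psi(xc)=\psi(s')$ for all characters $\psi$ of $L$.
\end{enumerate}
\end{proposition}
\pf If $b\in AS$, then $b'=x^{-1}bx$ lies in $T$, and $b$ acts on the affine open set $xX_\sigma$ by
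\begin{equation}\label{action}
b\cdot(x\,u^-a\,u)=x\,(b'\cdot u^-)\,(b'b^{-1}a)\,(b\cdot u),\qquad u^-\in U^-,\ a\in\overline T_\sigma,\ u\in U.
\end{equation}
Let $T'$ be the torus generated by $S$ and by the identity component of $\{b\in A~|~b'b^{-1}\in T_\sigma\}$. It fixes $p$, and ${\mathcal M}\subset X_*(T')$. We view the $z_i$ as functions on $xX_\sigma\times\Theta$. By \eqref{action} they are $T'$-semi-invariant and $S$-invariant, and they have positive weight for every $\mu\in{\mathcal M}$.

Let $d=\dim G\cdot p$. Choose $T'$-semi-invariant functions $f_1,\ldots,f_d$ on $xX_\sigma$ which restrict to local parameters of $G\cdot xh_\sigma$ at $xh_\sigma$. Let $\Sigma$ be their zero set in $xX_\sigma\times\Theta$. Lemma \ref{slice} applies to $\Sigma$. The set $(V\cap(Z_\sigma\times\Theta))\setminus Y^\circ$ meets $\Sigma$ in a closed $T'$-stable subset not containing $p$. Since $p$ is a fixed point, we may invert a $T'$-invariant function and assume that $\Sigma^\circ$ is affine and avoids this subset.

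Let $R$ be a component of $V\cap\Sigma^\circ$ through $p$. It is affine and $T'$-stable. By Lemma \ref{slice}(1) it has the required dimension and $G\cdot R$ is dense in $V$. In particular $R$ meets $V^\circ$.

A common zero $q$ of the $z_i$ in $R$ lies in $Y^\circ$. By Lemma \ref{slice}(2) it is isolated in $\Sigma\cap G\cdot q$, so it is fixed by $T'$. Thus Lemma \ref{torus} applies, and $S$ acts trivially on $R$. By \eqref{action},
\begin{equation}\label{inL}
R\subset x\,(U^-\cap L)\,\overline T_\sigma\,(U\cap L)\times\Theta .
\end{equation}
This proves (1). The first assertion in (2) is Lemma \ref{torus}(2). If $G\cdot p$ is dense in $Y$, then $Y^\circ=G\cdot p$ and $R\cap Y^\circ$ is finite. The limit is a morphism on the irreducible variety $R$, so it is constant, equal to $p$.

It remains to prove that ${\mathcal M}\ne\emptyset$, and (3). Take a formal arc in $R$ centred at $p$, with generic point in $V^\circ$. By \eqref{inL} its component in $G$ has the form
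$$g(t)=x\,u^-(t)\,\lambda(t)^{-1}a(t)\,u(t),$$
where $u^-(t)$ and $u(t)$ are unipotent elements of $L$, the cocharacter $\lambda$ lies in $\sigma^\circ$, and $a(t)\in T(k[[t]])$ satisfies $a(0)\in T_\sigma$. For a character $\psi$ of $L$ we get
\begin{equation}\label{psi}
\psi(g(t))=\psi(x)\,t^{-\langle\psi,\lambda\rangle}\,\psi(a(t)).
\end{equation}
The functions $\psi^{\pm1}$ are integral over the restriction of $k[G]^G$ to $L$. Since $V$ is bounded, $\psi(g(t))$ is a unit in $k[[t]]$. Hence $\langle\psi,\lambda\rangle=0$ for all $\psi$, that is, $\lambda$ is orthogonal to $X_*(Z(L)^\circ)$.

The torus $(A^w)^\circ$ is central in $H^x$, so it lies in $S\subset Z(L)^\circ$. Therefore $\lambda\in X_*(A)$ is orthogonal to the $w$-fixed vectors in $X_*(A)$. It follows that a positive multiple of $\lambda$ lies in $(1-w^{-1})X_*(A)$, so ${\mathcal M}\ne\emptyset$.

In the situation of (3), the semisimple part of $g(t)$ is geometrically conjugate in $L$ to some $s'\in W\cdot s$. So $\psi(g(t))=\psi(s')$. We take $c=a(0)$ and let $t\to0$ in \eqref{psi}.\hfill$\Box$

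\begin{theorem}\label{main}
Let $\OO$ be a conjugacy class in $G$, let $X$ be a compactification of $G$, and let $Z$ be a $G\times G$-orbit in $X$.
\begin{enumerate}
\item[(1)] Every irreducible component of $\overline\OO\cap Z$ contains a dense $G$-orbit.
\item[(2)] Each point of this orbit equals $\lim\mu(t)g\mu(t)^{-1}$ for some $g\in\OO$ and some cocharacter $\mu$ of $G$.
\item[(3)] $\overline\OO\cap Z$ is the closure in $Z$ of the union of those orbits $G\cdot(l\dot v\,h_{\mu-v^{-1}\mu})$ which lie in $Z$, where $\mu\in X_*(T)$, $v\in W$ and $l\in L_\mu$ satisfy $\OO\cap U_\mu l\dot vU_\mu\neq\emptyset$.
\item[(4)] The boundary $\overline\OO\setminus G$ is the union of the closures of finitely many $G$-orbits of dimension $\dim\OO-1$.
\end{enumerate}
\end{theorem}
\pf For $Z=G$ the first three statements are clear, so let $Z=Z_\sigma$ with $\sigma\neq0$.

(1) The statement is unaffected by extension of $k$, so we may assume that $k$ is uncountable. Let $Y$ be a component. It is enough to show that $Y^\circ$ is a countable union of orbits.

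Let $s$ be as in Proposition \ref{key}(3). Let $\Gamma\subset k^*$ be the group of elements having a positive power in the subgroup generated by the $\alpha_i(s)$. It is countable. Let $xh_\sigma\in Y^\circ$ be as in Lemma \ref{normal}. Multiplying $x$ by $c\in T_\sigma$ changes neither $xh_\sigma$ nor $H^x$. By Proposition \ref{key}(3) we may therefore assume that $\psi(x)\in\Gamma$ for all characters $\psi$ of $L$.

Let $x_s$ be the semisimple part of $x$, and let $S_0$ be the identity component of the closure of the group generated by $x_s$. This is a torus in $N_G(H)^\circ=H$ which commutes with $x$ and with $S$. By maximality of $S$ we have $S_0\subset S$. So $x_s^N\in S\subset Z(L)^\circ$ for some $N>0$. The characters of $L$ restrict to a subgroup of finite index in $X^*(Z(L)^\circ)$. Hence all eigenvalues of $x_s$ in the adjoint representation lie in $\Gamma$.

It follows that $x$ belongs to a countable set of conjugacy classes of $G$, depending only on $\OO$. By \cite{Gu}, a conjugacy class of $G$ meets a closed subgroup with reductive identity component in finitely many classes of that subgroup. We apply this to $N_G(H)$, in which $H$ has finite index. There are finitely many choices for $H$, and $H$-conjugate elements $x$ give conjugate points $xh_\sigma$. So $Y^\circ$ is a countable union of orbits.

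(2) This follows from (1) and Proposition \ref{key}(2), applied to any $q\in R\cap\OO$. Such a point exists because $G\cdot R$ is dense in $\overline\OO$.

(3) This follows from (2) and Lemma \ref{limit}.

(4) The complement $X\setminus G$ is the support of a Cartier divisor, so $\overline\OO\setminus G$ has pure dimension $\dim\OO-1$. Each of its components is the closure of a component of some $\overline\OO\cap Z$, and (1) applies.\hfill$\Box$

\bigskip

Let $\Lambda(\OO)\subset C$ be the set of positive rational multiples of the Cartan types of the $k((t))$-points of $\OO$. By Remark \ref{local}, $\overline\OO$ meets $Z_\sigma$ if and only if $\Lambda(\OO)$ meets $\sigma^\circ$.

\begin{corollary}\label{cartan}
We have
$$\Lambda(\OO)=\{(\mu-v^{-1}\mu)^+~|~\mu\in C,\ v\in W,\ \OO\cap B\dot vB\neq\emptyset\}.$$
In particular $\Lambda(\OO)$ is a finite union of closed rational polyhedral cones.
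\end{corollary}
\pf For dominant $\mu$ we have $B\subset P_\mu$, so Lemma \ref{limit} gives the inclusion $\supset$. Conversely, let $0\neq\lambda\in\Lambda(\OO)$. Choose a subdivision containing the ray $\sigma$ through $\lambda$. Then $\overline\OO$ meets $Z_\sigma$. By Theorem \ref{main}(2) there are $g\in\OO$ and a cocharacter $\mu$ with $\lim\mu(t)\cdot g\in Z_\sigma$. After conjugation, $\mu\in C$. If $g\in B\dot vB$, then $(\mu-v^{-1}\mu)^+$ lies in $\sigma^\circ$ by Lemma \ref{limit}, so it is a positive multiple of $\lambda$.\hfill$\Box$

\bigskip

For the rest of this section $X$ is the wonderful compactification. Its closed orbit $Z_C\cong G/B\times B^-\backslash G$ is the disjoint union of the $G$-orbits $\Omega_w=G\cdot\dot wh_C$, for $w\in W$. The orbit $\Omega_w$ has codimension $\ell(w)$ in $Z_C$, and $\Omega_{w'}\subset\overline{\Omega_w}$ if and only if $w'\geq w$ in the Bruhat order.

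\begin{corollary}\label{closed}
The set $\overline\OO\cap Z_C$ is the union of the $\overline{\Omega_w}$, for those $w$ which admit a regular $\mu\in X_*(T)$ with
$$\mu-w^{-1}\mu\in C^\circ\qquad\mbox{and}\qquad\OO\cap P_\mu\dot wP_\mu\neq\emptyset.$$
If $\overline{\Omega_w}$ is a component of $\overline\OO\cap Z_C$, then $\ell(w)+\dim E^w=\dim G-\dim\OO$.
\end{corollary}
\pf For $w$ as in the statement, $\Omega_w\subset\overline\OO$ by Lemma \ref{limit}. Conversely, let $\overline{\Omega_w}$ be a component. We apply Proposition \ref{key} with $x=\dot w$ and $H=T$. Now ${\mathcal M}$ is the set of lattice points in a nonempty open cone, so it contains a regular $\mu$. There is $g\in\OO$ with $\lim\mu(t)\cdot g=\dot wh_C$.

Let $g\in P_\mu\dot vP_\mu$. By Lemma \ref{limit}, the cocharacter $\mu-v^{-1}\mu$ is regular, say in $\tau C^\circ$ with $\tau\in W$, and the limit is $\dot v\dot\tau h_C\dot\tau^{-1}$. Comparing the two components in $G/B\times B^-\backslash G$ gives $\tau=1$ and $v=w$. This proves the first statement.

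In this situation $T'=T$ and $S=(T^w)^\circ$. The map $z=(z_1,\ldots,z_n)\colon R\to{\mathbb A}^n$ has a finite nonempty fibre over $0$, so it is generically finite onto its image. The characters of $L$ take finitely many values on $\OO\cap L$. By \eqref{inL} they give at least $\dim E^w$ independent Laurent monomials in the $z_i$ which are constant on $R\cap G$. Thus $\dim R\le n-\dim E^w$. By \eqref{action}, the $T$-orbits in $R\cap G$ have dimension at least $n-\dim E^w$, so equality holds. We conclude by comparing with $\dim R=\dim\OO-(\dim G-n-\ell(w))$.\hfill$\Box$

\bigskip

Recall that $w$ is elliptic if $E^w=0$. Let $w$ be elliptic and of minimal length in its class. In good characteristic, Lusztig \cite[Theorem 0.4]{L2} proved that there is a unique smallest unipotent class $\Phi(w)$ meeting $B\dot wB$.

\begin{corollary}\label{phi}
Let $w$ be elliptic and of minimal length in its class. Then $\Omega_w\subset\overline\OO$ if and only if $\OO\cap B\dot wB\neq\emptyset$. In good characteristic, $\Phi(w)$ is thus the smallest unipotent class whose closure in $X$ contains $\Omega_w$.
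\end{corollary}
\pf The variety $\Sigma=(U\cap\dot wU^-\dot w^{-1})\,\dot w\,\overline T_C$ has dimension $\ell(w)+n$ and meets $\Omega_w$ only in $\dot wh_C$. If $\Omega_w\subset\overline\OO$, then $\OO$ meets $\Sigma$ by Lemma \ref{slice}(1), and $\Sigma\cap G\subset B\dot wB$.

Conversely, assume that $\OO$ meets $B\dot wB$. Every conjugate of $w$ is obtained from $w$ by successive conjugations by simple reflections which never decrease the length \cite[Theorems 3.2.7, 3.2.9]{GP}. Each such step $v\mapsto rvr\neq v$ preserves the property of meeting the cell. Indeed, let $B'$ and $g\cdot B'$ be in relative position $v$, and replace $B'$ by an $r$-adjacent Borel subgroup $B''$. If $\ell(rvr)>\ell(v)$, any $B''$ gives relative position $rvr$. If the lengths agree, either $rv<v$ or $vr<v$, and we choose $B''$ so that $(B'',g\cdot B')$, respectively $(B',g\cdot B'')$, is in the shorter position.

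Hence $\OO$ meets $P_\mu\dot wP_\mu$ for every regular $\mu$. Since $1-w^{-1}$ is invertible on $E$, Corollary \ref{closed} applies.\hfill$\Box$

\section{Singularities}

In this section $k={\mathbb C}$ and $X$ is the wonderful compactification. Let $D_1,\ldots,D_n$ be its boundary divisors, so that $D_i$ has local equation $\alpha_i^{-1}$ on $\overline T_C$. For $\nu=\sum n_i\alpha_i$ put $D_\nu=\sum n_iD_i$. This divisor is nef if $\nu$ is dominant, and ample if $\nu$ is strictly dominant \cite[\S 6.1]{BrK}. We use the same symbols for pullbacks.

Let $\widetilde\OO$ be the normalization of $\overline\OO$ and let $\partial$ be the reduced preimage of $X\setminus G$. The complement of $\OO$ in $\widetilde\OO\setminus\partial$ has codimension at least $2$, because conjugacy classes have even dimension. Centralizers in $G$ are unimodular \cite{Ra}, so $\OO$ carries an invariant pluricanonical form $\omega$. We divide its orders of vanishing by its degree, and so treat it as a volume form. For a prime divisor $F$ on a normal model of $\overline\OO$, we define $\lambda_F\in C$ by $\langle\alpha_i,\lambda_F\rangle=\ord_FD_i$.

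\begin{lemma}\label{pole}
If $F$ is a component of $\partial$, then $\ord_F\omega=-1-\langle\rho,\lambda_F\rangle$.
\end{lemma}
\pf By Theorem \ref{main}, $F$ has a dense orbit. It lies over the orbit of a point $y=xh_\sigma$ as in Proposition \ref{key}. Choose $\mu\in{\mathcal M}$ and put $\lambda=\mu-w^{-1}\mu$. Let $\tilde y\in F$ lie over $y$. Then $\tilde y$ is fixed by $\mu$, both $\widetilde\OO$ and $F$ are smooth at $\tilde y$, and $T_{\tilde y}F={\mathfrak g}/{\mathfrak g}^y$, where ${\mathfrak g}^y$ is the Lie algebra of $G^y$.

Let $a$ be the weight of $\mu$ on the normal line to $F$ at $\tilde y$. By \eqref{action}, the local equation of $D_i$ has weight $\langle\alpha_i,\lambda\rangle$. Hence $\lambda=a\lambda_F$, and $a>0$. Invariance of the leading term of $\omega$ gives
\begin{equation}\label{weights}
(\ord_F\omega+1)\,a=-\tr(\mu\,|\,{\mathfrak g}/{\mathfrak g}^y)=\tr(\mu\,|\,{\mathfrak g}^y),
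\end{equation}
where the trace denotes the sum of the weights.

Write ${\mathfrak g}={\mathfrak u}^-\oplus{\mathfrak l}\oplus{\mathfrak u}$ for the decomposition given by $\lambda$. The isotropy algebra of $h_\sigma$ in ${\mathfrak g}\oplus{\mathfrak g}$ is the sum of the centre of ${\mathfrak l}$, placed in one factor, and of
$${\mathfrak q}=({\mathfrak u}\oplus0)+(0\oplus{\mathfrak u}^-)+\operatorname{diag}({\mathfrak l}).$$
Put ${\mathfrak q}_y=\operatorname{Ad}(x,1){\mathfrak q}$ and ${\mathfrak k}={\mathfrak q}_y\cap\operatorname{diag}({\mathfrak g})$. Then $\mu$ acts trivially on ${\mathfrak g}^y/{\mathfrak k}$. Both ${\mathfrak q}_y$ and $\operatorname{diag}({\mathfrak g})$ are maximal isotropic for the difference of the two Killing forms. So we have a $\mu$-equivariant exact sequence
$$0\to{\mathfrak k}\to{\mathfrak q}_y\oplus\operatorname{diag}({\mathfrak g})\to{\mathfrak g}\oplus{\mathfrak g}\to{\mathfrak k}^*\to0.$$
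It gives
$$2\tr(\mu\,|\,{\mathfrak g}^y)=\tr(\mu\,|\,{\mathfrak q}_y)=\tr(w^{-1}\mu\,|\,{\mathfrak u})+\tr(\mu\,|\,{\mathfrak u}^-)=-\tr(\lambda\,|\,{\mathfrak u})=-2\langle\rho,\lambda\rangle .$$
We substitute this in \eqref{weights} and divide by $a$.\hfill$\Box$

\begin{remark}\label{clozel}{\rm (Clozel's theorem, \cite{Cl}) On a reductive group over a $p$-adic field, the orbital integral of every element is a tempered distribution. Suppose that the group is split and that the residue field has $q$ elements. On elements of Cartan type $\lambda$, Harish-Chandra's function $\Xi$ is bounded below by a constant multiple of $q^{-\langle\rho,\lambda\rangle}$ \cite[II.1]{Wa}. As an orbital integral is a positive measure, the function
$$q^{-\langle\rho,\lambda\rangle}(1+|\lambda|)^{-N}$$
of the Cartan type is integrable over any given conjugacy class, for $N$ large enough.}
\end{remark}

Let $\OO'\to\widetilde\OO$ be a projective resolution which is an isomorphism over $\OO$, and such that $\OO'\setminus\OO$ is a simple normal crossing divisor. For a component $F$ of this divisor we put
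$$a(F)=1+\ord_F\omega+\langle\rho,\lambda_F\rangle .$$

\begin{lemma}\label{discrepancy}
We have $a(F)\geq0$. If $\lambda_F=0$, then $a(F)>0$.
\end{lemma}
\pf Choose a point of $F$ lying on no other component. All the data, including this point and a splitting of $G$, are defined over a finitely generated field. By \cite{Ca} this field embeds in some ${\mathbb Q}_p$. The set $\OO({\mathbb Q}_p)$ is a finite union of open $G({\mathbb Q}_p)$-orbits, and $|\omega|$ restricts to an invariant measure on each of them.

Let $\zeta$ be a local equation of $F$ at the chosen point. In a small analytic neighbourhood, the set where $\zeta$ has valuation $j\gg0$ has measure equal to a positive constant times $p^{-j(1+\ord_F\omega)}$. On this set the Cartan type differs from $j\lambda_F$ by a bounded amount. By Remark \ref{clozel}, the series $\sum_jp^{-ja(F)}(1+j|\lambda_F|)^{-N}$ converges. Both assertions follow.\hfill$\Box$

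\begin{theorem}\label{fano}
Let $\OO$ be any conjugacy class in a complex adjoint semisimple group.
\begin{enumerate}
\item[(1)] $K_{\widetilde\OO}+\partial\sim_{\mathbb Q}-\frac12D_{2\rho}$, and the pair $(\widetilde\OO,\partial)$ is log canonical.
\item[(2)] $\widetilde\OO$ is of Fano type: there is an effective ${\mathbb Q}$-divisor $\Delta$ such that $(\widetilde\OO,\Delta)$ is Kawamata log terminal and $-(K_{\widetilde\OO}+\Delta)$ is ample.
\item[(3)] $\widetilde\OO$ has rational singularities, so it is Cohen--Macaulay. Every nef line bundle on $\widetilde\OO$ has vanishing higher cohomology.
\end{enumerate}
\end{theorem}
\pf (1) The divisor of $\omega$ on $\widetilde\OO$ is supported on $\partial$. By Lemma \ref{pole} it equals $-\partial-\frac12D_{2\rho}$. Consequently $a(F)$ is the log discrepancy of $F$ with respect to $(\widetilde\OO,\partial)$, and Lemma \ref{discrepancy} applies.

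(2) Let $\Delta=\partial-\varepsilon D_{2\rho}$ for a small rational $\varepsilon>0$. It is effective, and $-(K_{\widetilde\OO}+\Delta)\sim_{\mathbb Q}(\frac12+\varepsilon)D_{2\rho}$ is ample. The log discrepancy of $F$ with respect to $\Delta$ is $a(F)+2\varepsilon\langle\rho,\lambda_F\rangle$. This is positive by Lemma \ref{discrepancy}.

(3) This follows from (2), by \cite[Theorem 5.22]{KM} and the Kawamata--Viehweg vanishing theorem.\hfill$\Box$

\bigskip

For $\nu$ dominant in the root lattice, let ${\mathbb C}[\OO]_{\le\nu}=H^0(\widetilde\OO,D_\nu)$. This is the space of regular functions on $\OO$ whose poles at infinity are bounded by $D_\nu$. These finite-dimensional $G$-submodules exhaust ${\mathbb C}[\OO]$.

\section{Sheets}

From now on the characteristic of $k$ is zero or good for $G$. Let ${\mathcal S}$ be a sheet. By \cite[Lemma 4.3, Propositions 4.6, 4.8, 5.1]{CE}, there are a parabolic subgroup $P=MU_P$ and a conjugacy class $\OO_M$ of its Levi factor $M$ with the following properties. The classes in ${\mathcal S}$ are the induced classes
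$$\OO_z={\rm Ind}_M^G(z\OO_M),\qquad z\in\Theta:=Z(M)^\circ.$$
The class $\OO_z$ is dense in $G\cdot(z\OO_MU_P)$, and it has dimension $\dim G-\dim M+\dim\OO_M$. The map $G\times^Pz\OO_MU_P\to\overline{\OO_z}$ is therefore generically finite. If it is birational, one says that $\OO_z$ is \emph{birationally induced}, see \cite{Lo,Am}.

\begin{theorem}\label{sheets}
Let ${\mathcal S}$ be a sheet of conjugacy classes in $G$, and let $\OO$ vary in ${\mathcal S}$.
\begin{enumerate}
\item[(1)] The intersection of $\overline\OO$ with the closed $G\times G$-orbit of the wonderful compactification does not depend on $\OO$.
\item[(2)] The cone $\Lambda(\OO)$ does not depend on $\OO$. In any compactification, the closures of all classes in ${\mathcal S}$ meet the same $G\times G$-orbits.
\item[(3)] Let $k={\mathbb C}$. If $\OO_z$ and $\OO_{z'}$ are birationally induced, then ${\mathbb C}[\OO_z]_{\le\nu}$ and ${\mathbb C}[\OO_{z'}]_{\le\nu}$ are isomorphic $G$-modules, for every dominant $\nu$ in the root lattice.
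\end{enumerate}
\end{theorem}
\pf Let $X$ be a compactification and let $Q$ be the closure of $\OO_MU_P$ in $X$. The set $\{(zy,z)~|~y\in Q,\ z\in\Theta\}$ is closed in $X\times\Theta$, irreducible and $P$-stable. Since $G/P$ is complete, its $G$-saturation $V$ is closed. The fibre of $V$ over $z$ is $G\cdot zQ=\overline{\OO_z}$. For $f\in k[G]^G$ and a fixed $g_0\in\OO_M$, the value of $f$ on $\OO_z$ is $f(zg_0)$. So $V$ is bounded.

Let $Y$ be a component of $V\cap(Z_\sigma\times\Theta)$ with $\sigma\ne0$, and let $R$ be as in Proposition \ref{key}. Since $G\cdot R$ is dense in $V$, the variety $R$ dominates $\Theta$. Passing to the limit in Proposition \ref{key}(2) does not change the component in $\Theta$. Hence
\begin{equation}\label{horizontal}
\mbox{every component of }V\cap(Z_\sigma\times\Theta)\mbox{ dominates }\Theta .
\end{equation}

(1) There are finitely many $G$-orbits in $Z_C$. By \eqref{horizontal}, every component of $V\cap(Z_C\times\Theta)$ therefore has the form $\overline{\Omega_w}\times\Theta$.

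(2) Let $0\ne\lambda\in\Lambda(\OO_{z_0})$ and let $z\in\Theta$. Choose a subdivision containing the ray $\sigma$ through $\lambda$. Then $V\cap(Z_\sigma\times\Theta)$ is not empty. By \eqref{horizontal} and completeness of $X$, its closure maps onto $\Theta$. So $\overline{\OO_z}$ meets $\overline{Z_\sigma}$, and $\Lambda(\OO_z)$ meets the interior of a cone of the subdivision which contains $\sigma$. The subdivision can be taken arbitrarily fine, and $\Lambda(\OO_z)$ is closed by Corollary \ref{cartan}. Hence $\lambda\in\Lambda(\OO_z)$. The second assertion follows from the first.

(3) Let $X$ be wonderful. The group $\widehat P=\{(p_1,p_2)\in P\times P~|~p_1p_2^{-1}\in U_P\}$ acts on $Q$ by left and right multiplication. Let $\pi\colon Q'\to Q$ be a $\widehat P$-equivariant projective resolution. Let $p\in P$ act on $\Theta\times Q'$ by $(z,y)\mapsto(z,(z^{-1}pz,p)y)$. Then $V'=G\times^P(\Theta\times Q')$ is smooth and projective over $\Theta$. It maps $G$-equivariantly to $X$ by $(g,z,y)\mapsto g\cdot(z\pi(y))$.

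The $G$-equivariant Euler characteristic of $D_\nu$ on the fibre $V'_z$ does not depend on $z$. If $\OO_z$ is birationally induced, $V'_z$ is a resolution of $\widetilde{\OO_z}$. By Theorem \ref{fano}(3), the Euler characteristic is then the character of $H^0(\widetilde{\OO_z},D_\nu)={\mathbb C}[\OO_z]_{\le\nu}$.\hfill$\Box$

\bigskip

In Theorem \ref{sheets}(1) the closed orbit cannot be replaced by the whole boundary.

\begin{example}\label{moduli}{\rm Let $G=PGL_4(k)$, and let $\OO$ be the class of ${\rm diag}(1,1,b,c)$, with $1,b,c$ distinct. These classes have dimension $10$ and lie in one sheet. Put $D={\rm diag}(b,c)$ and $\mu(t)={\rm diag}(t,t,1,1)$. The class $\OO$ contains
$$\begin{pmatrix}0&I_2\\-D&I_2+D\end{pmatrix}\in xU_\mu,\qquad\mbox{where}\quad x=\begin{pmatrix}0&I_2\\-D&0\end{pmatrix}.$$
By Lemma \ref{limit}, the closure of $\OO$ in the wonderful compactification contains $xh_\lambda$, with $\lambda=(1,1,-1,-1)$.

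A point of the $G\times G$-orbit of $h_\lambda$ consists of two planes $N,I\subset k^4$ and two isomorphisms $\varphi\colon k^4/N\to I$ and $\varphi'\colon N\to k^4/I$, each taken up to a scalar. At $xh_\lambda$ we have $N=I$, and $\varphi\varphi'$ is conjugate to $D$ in $PGL_2(k)$. The points with these two properties form one $G$-orbit, of dimension $4+3+2=9$. Its closure is therefore a component of the boundary of $\OO$, and it determines $b/c+c/b$. Since each boundary has finitely many components, the boundary is not constant along the sheet.}
\end{example}

\end{document}
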